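\documentclass[twocolumn,prb,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\w}{\wedge}

\begin{document}

\title{Duality Symmetry of Real Gravitational Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In teleparallel gravity, the vacuum field equation coincides with the Bianchi identity of the generalized dual torsion exactly when the gravitational energy-momentum current vanishes. This condition is studied here for real tetrads, with no assumption of symmetry and no restriction on torsion. It is found to force the self dual spin connection to be either triangular or off-diagonal. The vacuum metrics admitting a tetrad of the first kind are completely determined. They are the nonradiative diverging algebraically special metrics, among which are Kerr and NUT, the Kundt metrics of types III and N, and the twist-free metrics of type N. Tetrads of the second kind are not classified, but they are proved to be so scarce that a generic vacuum metric admits no dual symmetric tetrad at all, even locally. The dual symmetric theory proposed earlier, in which the tensor part of torsion vanishes, is shown to have only flat solutions.
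\end{abstract}

\maketitle

\section{Introduction}

The two halves of the sourceless Maxwell equations are exchanged by the Hodge dual, so that the dynamics can be read off from the Bianchi identity. Linearized gravity has a similar property,\cite{ht} but the corresponding duality rotations do not extend to full general relativity.\cite{ds}

A different notion of gravitational duality was introduced by de Andrade, Barbosa and Pereira.\cite{abp} They defined a generalized dual of the teleparallel torsion, and asked when the Bianchi identity of this dual is the field equation. This happens when the gravitational energy-momentum current $j_a{}^\rho$ vanishes. They judged the condition unlikely to hold in general, and showed that it does hold for a complex, self dual torsion with no purely tensor part. Their dual was further developed in Ref.~\onlinecite{lp} and criticized in Ref.~\onlinecite{hornak}; we shall need it only as a linear map on torsion tensors. In Euclidean signature, Kr\v{s}\v{s}\'ak has dropped the restriction on the tensor part and obtained the self-excited instantons.\cite{krssak}

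The same condition arises in the problem of gravitational energy, where it defines the \emph{canonical frames}.\cite{bhk,gbk,koivisto} Real examples are known for Kerr--Schild metrics\cite{gg,gbk,ks} and for plane waves.\cite{opr} On the negative side, an expanding universe has no canonical frame within the homogeneous and isotropic ansatz of metric teleparallelism.\cite{gpc} These results concern particular tetrads. The current is not invariant under local Lorentz transformations, however, and six arbitrary functions are available to make it vanish. Which metrics allow this has, to our knowledge, remained open.

The purpose of this paper is to treat that question for arbitrary real vacuum tetrads. We shall find that the duality condition leaves only two algebraic types of torsion, which we call triangular and transverse. For the first, we obtain a necessary and sufficient condition on the metric, together with a construction of the tetrad. The resulting class goes beyond the Kerr--Schild metrics. For the second, we obtain a bound on the number of solutions. Together, these results prove that a generic vacuum metric is not dual symmetric in any tetrad. All fields are smooth, and all statements are local. The next section puts the duality condition in a form suited to this analysis.

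\section{Teleparallel Gravity in Spinor Form}

We adopt the conventions of Ref.~\onlinecite{abp}. The signature is $(+,-,-,-)$, and the torsion of a tetrad $h^a$ is $T^a=dh^a=K^a{}_b\w h^b$, with $K$ the contortion. The Levi-Civita spin connection of this tetrad is $-K$. The superpotential can be written with the generalized Kronecker delta as
\be
S_a{}^{ef}=\tfrac12\,\delta^{efg}_{bca}\,K^{bc}{}_g ,
\ee
and the generalized dual is ${}^*T_{acd}=\frac12\epsilon_{efcd}S_a{}^{ef}$. Since antisymmetrization over five indices gives zero, this is the same as
\be
{}^*T_a=\tfrac12\,\epsilon_{abcd}\,K^{bc}\w h^d .
\label{dual}
\ee
The generalized dual is thus the ordinary dual on the algebraic indices of contortion.

The vacuum field equation is
\be
\partial_\sigma(hS_a{}^{\rho\sigma})-8\pi G\,h\,j_a{}^\rho=0,
\label{fe}
\ee
where $h=\det(h^a{}_\mu)$ and
\be
8\pi G\,j_\lambda{}^\rho=T^\mu{}_{\nu\lambda}S_\mu{}^{\nu\rho}
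-\tfrac14\,\delta_\lambda^\rho\,T^\mu{}_{\nu\theta}S_\mu{}^{\nu\theta}.
\ee
It reduces to the dual Bianchi identity $d\,{}^*T^a=0$ when $j_a{}^\rho=0$. A solution of Eq.~(\ref{fe}) with this property on an open set will be called a \emph{dual symmetric tetrad}.

We now pass to two-component spinors.\cite{pr} A normalized dyad determines a Hermitian matrix of 1-forms,
\be
e^{AA'}=\begin{pmatrix} n&\bar m\\ m& l\end{pmatrix},\qquad g=2(ln-m\bar m).
\ee
Let $\omega^A{}_B$ be the traceless matrix of complex 1-forms that represents the self dual part of $-K$. Being the difference between the Levi-Civita and Weitzenb\"ock connections, it transforms homogeneously under a change of dyad. With $U^{AA'}=\omega^A{}_B\w e^{BA'}$, Eq.~(\ref{dual}) gives
\be
T=-(U+\bar U),\qquad {}^*T=\pm i\,(U-\bar U),
\label{TU}
\ee
the sign depending on the orientation. In the dyad associated with $h^a$, we have $de=T$, and the Riemannian curvature is $\Omega=d\omega+\omega\w\omega$. Differentiation of $U$ then gives Sparling's identity,\cite{sparling}
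\begin{align}
dU^{AA'}&=\Omega^A{}_B\w e^{BA'}+\sigma^{AA'},\label{spar}\\
\sigma^{AA'}&=\omega^A{}_B\w\bar\omega^{A'}{}_{B'}\w e^{BB'}.\label{sigma}
\end{align}
Because $dT=0$, the left-hand side of Eq.~(\ref{spar}) is a multiple of $d\,{}^*T$. The first term on the right is a multiple of the Einstein 3-form, as is the left-hand side of Eq.~(\ref{fe}) when written as a 3-form. Curvature and torsion can be chosen independently at a point, so $\sigma$ is a nonzero constant multiple of the 3-form dual to $j$. A tetrad is therefore dual symmetric if and only if
\be
\Omega^A{}_B\w e^{BA'}=0,\qquad \sigma^{AA'}=0 .
\label{system}
\ee

\section{The Algebraic Content of Duality Symmetry}

\subsection{Self Dual Torsion}

For a complex tetrad, $\bar\omega$ is replaced by an independent matrix $\tilde\omega$. Contortion is determined by torsion, so Eq.~(\ref{dual}) shows that torsion is self dual or anti-self dual exactly when one of the two matrices vanishes. Then $\sigma=0$, whatever the tensor part of torsion may be.

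If that part is required to vanish, on the other hand, no gravitational field is left. In this case $\omega$ and $\tilde\omega$ are linear in the vector and axial torsions, $v_a$ and $a_a$. The Weyl tensor is then a Lorentz covariant linear function of the second rank tensors $D_av_b$, $D_aa_b$, $v_av_b$, $v_aa_b$ and $a_aa_b$, where $D_a=h_a{}^\mu\partial_\mu$. A second rank tensor has no component in the representations $(2,0)$ and $(0,2)$, and so the Weyl tensor vanishes. In vacuum, the metric is flat. In particular, \emph{the sourceless dual symmetric theory of Ref.~\onlinecite{abp} has only flat solutions}.

\subsection{Real Torsion}

A real self dual torsion is zero, so real fields must satisfy $\sigma=0$ in some other way. Let us work at one point, and write
\be
\omega=\begin{pmatrix} q&r\\ p&-q\end{pmatrix}.
\ee
Suppose that $\sigma=0$, and that $p$, $q$ and $r$ are linearly independent over $\mathbb C$. There is a nonzero complex vector $X$ annihilated by these three forms. Put $C=\bar\omega(X)$. Contracting Eq.~(\ref{sigma}) with $X$, we find $\omega^A{}_B\w\theta^{BA'}=0$, where
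\be
\theta^{BA'}=C^{A'}{}_{B'}\,e^{BB'}-X^{BB'}\,\bar\omega^{A'}{}_{B'} .
\ee
For each value of $A'$, this reads
\be
q\w\theta^0+r\w\theta^1=0,\qquad p\w\theta^0-q\w\theta^1=0 .
\ee
By Cartan's lemma, $\theta^0$ and $\theta^1$ lie both in ${\rm span}(q,r)$ and in ${\rm span}(p,q)$. They are therefore multiples of $q$, and the same equations then make them vanish. In matrix notation,
\be
\bar\omega\,X^T=C\,e^T .
\ee

If the matrix $X^{BB'}$ is invertible, the vanishing trace of $\bar\omega$ gives ${\rm tr}[(X^T)^{-1}Ce^T]=0$. The entries of $e$ are independent, so $C=0$ and $\bar\omega=0$. If instead $X^{BB'}=\kappa^B\pi^{B'}$, contraction of $\theta^{BA'}=0$ with $\kappa_B$ gives $C=0$. Then $\bar\omega^{A'}{}_{B'}\pi^{B'}=0$, which means that $\bar\omega^{A'}{}_{B'}$ is $\pi^{A'}\pi_{B'}$ times a single 1-form. In both cases the entries of $\bar\omega$ span at most one dimension. For a real field this contradicts our supposition, and consequently
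\be
p\w q\w r=0 .
\label{rank}
\ee

There is thus a nonzero symmetric spinor $\phi$ with $\phi^{AB}\omega_{AB}=0$. If $\phi$ can be chosen of the form $o^Ao^B$, we take $o$ as the first spinor of the dyad, and $p=0$. This is always possible when the space of such $\phi$ has dimension two or more. Otherwise $\phi^{AB}=o^{(A}\iota^{B)}$ is unique up to scale, and in the dyad $(o,\iota)$ we have $q=0$, with $p$ and $r$ independent. We have proved the following statement, in which the field equation plays no role.

\medskip\noindent
\textbf{Result 1.} \emph{Wherever the current $j_a{}^\rho$ of a real tetrad vanishes, there is a dyad in which $\omega$ is either triangular or transverse, that is,}
\be
\omega=\begin{pmatrix} q&r\\ 0&-q\end{pmatrix}
\quad\mbox{\emph{or}}\quad
\omega=\begin{pmatrix} 0&\alpha_1\\ \alpha_0&0\end{pmatrix},
\label{types}
\ee
\emph{with $\alpha_0$ and $\alpha_1$ linearly independent.}
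\medskip

In the triangular case, the independent components of the current are
\begin{align}
\sigma^{11'}&=q\w\bar q\w l,\nonumber\\
\sigma^{01'}&=-q\w\bar q\w\bar m-r\w\bar q\w l,\label{tri}\\
\sigma^{00'}&=q\w\bar q\w n+q\w\bar r\w\bar m+r\w\bar q\w m+r\w\bar r\w l.\nonumber
\end{align}
In the transverse case, the duality condition is
\be
\alpha_i\w\bar\alpha_j\w e^{ij'}=0\qquad (i,j=0,1;\ \mbox{no sum}).
\label{trans}
\ee
It is solved, for example, by $\alpha_0=m+\bar m$ and $\alpha_1=i(m-\bar m)$.

The argument above also applies in Euclidean signature, where $\tilde\omega$ is independent of $\omega$ and cannot take nonzero nilpotent values. It shows that, if the entries of $\omega$ are independent, the current vanishes only when $\tilde\omega=0$. This is the self-excited case of Ref.~\onlinecite{krssak}.

\section{Dual Symmetric Fields of Triangular Type}

\subsection{Structure Equations and Petrov Type}

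Consider a vacuum metric, and write its Levi-Civita connection in an arbitrary dyad as
\be
\Gamma=\begin{pmatrix} Q&R\\ P&-Q\end{pmatrix}.
\ee
The first structure equations are
\begin{align}
dl&=(Q+\bar Q)\w l-P\w\bar m-\bar P\w m,\nonumber\\
dm&=(Q-\bar Q)\w m-P\w n-\bar R\w l,\label{first}\\
dn&=-(Q+\bar Q)\w n-R\w m-\bar R\w\bar m .\nonumber
\end{align}
A basis of self dual 2-forms is given by $\Sigma_0=n\w\bar m$, $\Sigma_1=n\w l+m\w\bar m$ and $\Sigma_2=m\w l$. In vacuum, the entries $-\Omega^1{}_0$, $\Omega^0{}_0$ and $\Omega^0{}_1$ of the curvature are, respectively,
\begin{align}
2Q\w P-dP&=\Psi_0\Sigma_0+\Psi_1\Sigma_1+\Psi_2\Sigma_2,\label{c1}\\
dQ+R\w P&=\Psi_1\Sigma_0+\Psi_2\Sigma_1+\Psi_3\Sigma_2,\label{c2}\\
dR+2Q\w R&=\Psi_2\Sigma_0+\Psi_3\Sigma_1+\Psi_4\Sigma_2,\label{c3}
\end{align}
with $\Psi_0,\dots,\Psi_4$ the components of the Weyl spinor.

Two changes of dyad preserve the direction of $o$. A rescaling multiplies $P$ by any nonzero function $a^2$, and adds $d\ln a$ to $Q$. A null rotation with parameter $c$ leaves $P$ fixed, and gives
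\be
Q\to Q-cP,\qquad R\to R+dc+2cQ-c^2P .
\label{null}
\ee
Neither of them changes the entry $q$ of a triangular $\omega$.

The Weitzenb\"ock connection is $\Gamma-\omega$. Conversely, if $\Gamma-\omega$ is flat, a parallel dyad defines a real tetrad of the given metric with this $\omega$. We must therefore find all triangular $\omega$ for which $\Gamma-\omega$ is flat and $\sigma=0$.

Let us first derive necessary conditions, in the region where the curvature is nonzero. On an open dense subset of it, $o$ can be chosen smoothly, and each quantity considered below is locally either nowhere zero or identically zero. Flatness of $\Gamma-\omega$ requires $dP=2(Q-q)\w P$, so that
\be
2q\w P=\Psi_0\Sigma_0+\Psi_1\Sigma_1+\Psi_2\Sigma_2 .
\label{key}
\ee
The square of the left-hand side vanishes, and hence $\Psi_1^2=\Psi_0\Psi_2$.

Suppose that $\Psi_0\neq0$. A null rotation sets $\Psi_1=0$, and then $\Psi_2=0$. Equation (\ref{key}) gives $q=an+b\bar m\neq0$. We now use the three equations (\ref{tri}) in order. The first gives $b=0$, the second gives $r=r_0n+r_1l$, and the third gives $r_1=0$. Thus $\omega$ is a matrix times $n$. The curvature is the Weitzenb\"ock covariant exterior derivative of $\omega$ plus $\omega\w\omega$. Its product with $n$ therefore yields
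\begin{align}
\Psi_3\,\Sigma_2\w n&=a\,dn\w n,\nonumber\\
(\Psi_3\Sigma_1+\Psi_4\Sigma_2)\w n&=r_0\,dn\w n .
\end{align}
Since $a\neq0$, and $\Sigma_1\w n$ and $\Sigma_2\w n$ are independent, we obtain $\Psi_3=\Psi_4=0$ and $dn\w n=0$. The metric is of type N, with twist-free principal direction $n$.

Suppose next that $\Psi_0=0$. Then $\Psi_1=0$, and $l$ is a repeated principal null direction. By the Goldberg--Sachs theorem\cite{exact} its rays are geodesic and shear-free, which means that
\be
P=\rho\,m+\tau\,l .
\ee
The complex divergence $\rho$ measures their expansion and twist. If $P\neq0$, Eq.~(\ref{key}) puts $q$ in the span of $m$ and $l$, and $\sigma^{11'}=0$ removes the $m$ component. Consequently
\be
q=\gamma\,l,\qquad \Psi_2=-2\gamma\rho .
\label{q}
\ee
If $P=0$, Eq.~(\ref{key}) gives $\Psi_2=0$ directly. In either case, $\rho=0$ is possible only for types III and N.

For later use, note that if $q=\gamma l$ and $r=\mu\bar m+\lambda m+\nu l$, the only surviving component of Eq.~(\ref{tri}) is
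\be
\sigma^{00'}=\left(|\lambda|^2+|\gamma|^2-|\mu-\gamma|^2\right)l\w m\w\bar m .
\label{single}
\ee
We shall denote by $\partial_s$ the vector field along the rays, defined by $n(\partial_s)=1$ and $l(\partial_s)=m(\partial_s)=0$. A dot will indicate the Lie derivative along it.

\subsection{Diverging Rays}

Take any algebraically special vacuum metric with $\rho\neq0$, and define $\gamma=-\Psi_2/2\rho$. Equation (\ref{c1}) gives $P\w dP=0$, while $P\w\bar P\neq0$. By the Frobenius theorem and the existence of isothermal coordinates, $P$ is a multiple of $d\zeta$ for some complex function $\zeta$.\cite{exact} We rescale the dyad so that $P=d\zeta$. Equation (\ref{c1}) then says that $(Q-\gamma l)\w P=0$, and a null rotation achieves
\be
P=d\zeta,\qquad Q=\gamma\,l .
\label{gauge}
\ee

Modulo $l$, we have $dl\equiv(\bar\rho-\rho)\,m\w\bar m$. Equation (\ref{c2}), taken modulo $l$, then shows that $R$ has no $n$ component, and that its $\bar m$ component is $\mu=\gamma(\rho+\bar\rho)/\rho$. We can thus write
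\be
R=N\,d\zeta+\frac{\gamma(\rho+\bar\rho)}{|\rho|^2}\,d\bar\zeta+Y\,l,
\label{R}
\ee
which defines the functions $N$ and $Y$.

By Eq.~(\ref{q}), a dual symmetric $\omega$ that is triangular with respect to $o$ must have $q=Q$. The diagonal of $\Gamma-\omega$ then vanishes, and flatness reduces to $(R-r)\w d\zeta=0$ and $d(R-r)=0$. The general solution is
\be
r=R-F(\zeta)\,d\zeta,
\ee
with $F$ holomorphic. Every such $F$ defines a tetrad. For it, $\lambda=\rho(N-F)$, whereas $\mu-\gamma=\gamma\bar\rho/\rho$ has the same modulus as $\gamma$. The last two terms of Eq.~(\ref{single}) cancel, and we are left with
\be
\sigma^{00'}=|N-F(\zeta)|^2\;l\w d\zeta\w d\bar\zeta .
\label{news}
\ee
Every diverging algebraically special vacuum metric thus has a tetrad whose gravitational current has the form of null dust. This current can be removed by a choice of $F$ if and only if
\be
dN\w d\zeta=0 .
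\label{crit}
\ee

It remains to express this criterion in terms of curvature. As $\Gamma(\partial_s)=0$, the dyad is parallel along the rays, and $s$ is an affine parameter. Contracting Eqs.~(\ref{first}), (\ref{c2}) and (\ref{c3}) with $\partial_s$, we get
\begin{gather}
\dot l=0,\qquad \dot m=d\zeta,\qquad \dot n=(\gamma+\bar\gamma)\,l,\nonumber\\
\dot Q=\Psi_2\,l,\qquad \dot R=\Psi_2\,\bar m+\Psi_3\,l .
\end{gather}
The basis $ds$, $d\zeta$, $d\bar\zeta$, $l$ is independent of $s$, and $m=(d\zeta-\tau l)/\rho$. It follows that $\rho^{-1}-s$, $\tau/\rho$, $\gamma/\rho^2$ and $N$ are constant along the rays. In this basis $n$ is bounded for large $s$, while $\gamma=O(s^{-2})$ and $\Psi_2=O(s^{-3})$.

The $l\w d\zeta$ component of Eq.~(\ref{c2}) gives $\Psi_3=-\rho Y+O(s^{-3})$, and the equation for $\dot R$ gives $\dot Y=\Psi_3+O(s^{-3})$. Hence $\partial_s(Y/\rho)=O(s^{-2})$, so that $Y=O(s^{-1})$ and $\Psi_3=O(s^{-2})$. All these functions follow by quadratures in $s$, and continue to power series in $1/s$ with smooth coefficients. The expansions therefore make sense even for a local solution, and can be differentiated.

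We have found that $R=N\,d\zeta+O(s^{-1})$. The limit of Eq.~(\ref{c3}) for large $s$ is then
\be
dN\w d\zeta=\Psi_3^0\,d\zeta\w d\bar\zeta+\Psi_4^0\,d\zeta\w l,
\ee
where $\Psi_3^0=\lim s^2\Psi_3$ and $\Psi_4^0=\lim s\Psi_4$. The criterion (\ref{crit}) is thus the vanishing of the two radiative coefficients of the Weyl spinor,
\be
\Psi_3^0=\Psi_4^0=0 .
\label{nonrad}
\ee
Metrics with this property will be called \emph{nonradiative}. Such metrics have long been studied for their own sake,\cite{tw,exact} and the absence of news in the Kerr--Schild subclass is discussed in Ref.~\onlinecite{ivanov}.

\subsection{Non-Diverging Rays and Type N Fields}

We now show that the two remaining cases allowed by the necessary conditions always occur.

Consider first a type N metric with twist-free principal direction $l$, so that $l$ is proportional to $du$ for some function $u$. The curvature is a multiple of $m\w l$, and vanishes on each hypersurface $u={\rm const}$. There is consequently a dyad parallel along every one of these hypersurfaces. In the associated tetrad, $\omega$ is a matrix times the real form $du$. It is triangular, and Eq.~(\ref{sigma}) gives $\sigma=0$.

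Consider next a metric with $\rho=0$ and $\Psi_0=\Psi_1=\Psi_2=0$. Here $P=\tau l$, and $l$ is again proportional to $du$. Let $\equiv$ denote equality modulo $l$. Equation (\ref{c2}) gives $dQ\equiv0$, so a rescaling achieves $Q=\gamma_0l$. Equation (\ref{c1}) then gives $dP=0$. A null rotation preserves both properties, and can be used to set $R(\partial_s)=0$.

The structure equations now imply
\be
\dot l=\dot P=\dot Q=0,\qquad dm\equiv0,\qquad dR\equiv\Psi_3\,m\w\bar m .
\ee
There is thus a complex coordinate $z$ with $m\equiv dz$, and $R\equiv\mu_0\bar m+\lambda_0m$. The functions $\tau$, $\gamma_0$, $\mu_0$ and $\lambda_0$ depend only on $u$, $z$ and $\bar z$.

Since $dP=0$, the connection
\be
\Gamma-\omega=\begin{pmatrix} fP&-df-f^2P\\ P&-fP\end{pmatrix}
\ee
is flat for any complex function $f(u,z,\bar z)$. The corresponding $\omega$ is triangular, and Eq.~(\ref{single}) applies to it with
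\be
\gamma=\gamma_0-\tau f,\qquad \mu=\mu_0+f_{\bar z},\qquad \lambda=\lambda_0+f_z .
\ee
Put $f=cz+\varphi$, with $c$ a complex constant and $\varphi$ real, and abbreviate $A=\mu_0-\gamma$ and $B=\lambda_0+c$. The terms quadratic in the derivatives of $\varphi$ cancel, and $\sigma=0$ becomes
\be
2\,{\rm Re}\left[(A-\bar B)\,\varphi_z\right]=|\gamma|^2+|B|^2-|A|^2 .
\ee
This is a single real quasilinear equation of first order, in which $u$ is a parameter. At the chosen point we may take $z=\varphi=0$, and choose $c$ so that $A\neq\bar B$. The method of characteristics then provides a smooth local solution.

Collecting the conclusions of this section, we arrive at the following classification.

\medskip\noindent
\textbf{Result 2.} \emph{If a vacuum metric has a triangular dual symmetric tetrad, it is algebraically special. Near each point of an open dense subset of its curved region, it has a repeated principal null congruence for which one of the following holds:}

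(a) \emph{$\rho\neq0$, and the metric is nonradiative;}

(b) \emph{$\rho=0$, and the type is III or N;}

(c) \emph{the twist vanishes, and the type is N.}

\noindent
\emph{Conversely, every vacuum metric satisfying} (a), (b) \emph{or} (c) \emph{has, locally, a real triangular dual symmetric tetrad.}
\medskip

Family (a) contains all Kerr--NUT metrics. Indeed, in the principal dyad of Kinnersley\cite{kinnersley} they have $\Psi_3=\Psi_4=0$, and the Newman--Penrose coefficients that govern transport along the rays are $\epsilon=0$ and $\pi=O(s^{-2})$. The null rotation to a parallel dyad is therefore bounded. It produces $\Psi_3$ and $\Psi_4$ of order $s^{-3}$ at most, so Eq.~(\ref{nonrad}) holds. The NUT metrics lie outside the Kerr--Schild class.\cite{exact} Family (b) consists of the Kundt metrics of types III and N, and family (c) adds to them the Robinson--Trautman waves of type N.

\section{Absence of Duality in the Generic Case}

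By Result 2, an algebraically general metric could be dual symmetric only through a transverse tetrad. We now show that there are too few of these to account for a generic metric. The method, standard in the theory of overdetermined systems,\cite{eds} is to bound the number of solutions by means of the characteristic covectors.

\subsection{Characteristics of Transverse Fields}

Let $w\in\mathbb R^{24}$ denote the tetrad components of $\omega$. Every dual symmetric tetrad satisfies Eqs.~(\ref{system}) and (\ref{rank}). The first of these equations is linear in $D_aw$ with constant coefficients, apart from terms quadratic in $w$. The others are algebraic. Fix a transverse value of $w$, and a dyad adapted to it. The principal part of the linearized system, for a complex covector $\xi$, is
\begin{gather}
\xi\w\delta\omega^A{}_B\w e^{BA'}=0,\label{s1}\\
\delta\omega^0{}_0\w\alpha_0\w\alpha_1=0,\label{s2}\\
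\left(\delta\omega^A{}_B\w\bar\omega^{A'}{}_{B'}+\omega^A{}_B\w\delta\tilde\omega^{A'}{}_{B'}\right)\w e^{BB'}=0,\label{s3}
\end{gather}
together with the analogues of Eqs.~(\ref{s1}) and (\ref{s2}) for $\delta\tilde\omega$. Since we have complexified, $\delta\omega$ and $\delta\tilde\omega$ are independent. A covector $\xi\neq0$ is characteristic if these equations have a nonzero solution.

We need one consequence of reality: \emph{if $\alpha_i$ is null, it is a multiple of a real covector}. Otherwise its real and imaginary parts would be independent, orthogonal and of equal norm, and would span a spacelike plane. By Eq.~(\ref{trans}) this plane would contain the real null covector $e^{ii'}$, which is impossible. Now, two independent real null covectors are never orthogonal. The plane $W$ spanned by $\alpha_0$ and $\alpha_1$ is therefore not totally null, and the self dual part of $\alpha_0\w\alpha_1$ is nonzero.

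Equation (\ref{s1}) says that $\Phi=\xi\w\delta\omega$ has the algebraic form of a vacuum curvature, with a totally symmetric spinor $\psi_{ABCD}$. From $\xi\w\Phi=0$ we get $\psi_{ABCD}\xi^{DD'}=0$. If $\psi\neq0$, this forces $\xi_{AA'}=\chi_A\pi_{A'}$ and $\psi_{ABCD}\propto\chi_A\chi_B\chi_C\chi_D$. The product of Eq.~(\ref{s2}) with $\xi$ then gives
\be
\chi_0\chi_1\left(\chi_0^2\Sigma_0+\chi_0\chi_1\Sigma_1+\chi_1^2\Sigma_2\right)\w\alpha_0\w\alpha_1=0 .
\ee
By the preceding paragraph, this quartic in $\chi$ is not identically zero. It confines $\xi$ to at most four planes, where a plane means a two-dimensional complex subspace. The same argument for $\delta\tilde\omega$ gives four more.

Outside these eight planes, $\delta\omega$ and $\delta\tilde\omega$ are matrices times $\xi$. If $\xi$ also lies outside $W$ and $\bar W$, Eq.~(\ref{s2}) and its analogue make both matrices off-diagonal. We can then write $\delta\alpha_i=\Lambda_i\xi$ and $\delta\tilde\alpha_j=\tilde\Lambda_j\xi$, and Eq.~(\ref{s3}) becomes
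\be
\xi\w\eta_{ij}\w e^{ij'}=0,\qquad \eta_{ij}=\Lambda_i\bar\alpha_j-\tilde\Lambda_j\alpha_i .
\ee
By Eq.~(\ref{trans}), the forms $\alpha_i$, $\bar\alpha_j$ and $e^{ij'}$ lie in a common plane. If $\xi$ avoids these four planes as well, each $\eta_{ij}$ must be a multiple of $e^{ij'}$.

Suppose now that $\Lambda_0$ and $\Lambda_1$ are not both zero, so that $\beta=\Lambda_1\alpha_0-\Lambda_0\alpha_1\neq0$. We have
\be
\tilde\Lambda_j\,\beta=\Lambda_0\eta_{1j}-\Lambda_1\eta_{0j}\in{\rm span}(e^{0j'},e^{1j'}).
\ee
The spans for $j=0$ and $j=1$ are complementary, so at least one $\tilde\Lambda_j$ vanishes. Whenever $\tilde\Lambda_j=0$ and $\Lambda_i\neq0$, the form $\bar\alpha_j$ is a multiple of $e^{ij'}$. It is then null, hence a multiple of a real covector, and so $i=j$. This shows that $\tilde\Lambda_j=0$ for only one value of $j$, which we may take to be $0$. It also shows that $\Lambda_1=0$ and $\alpha_0\propto n$. But then $\eta_{11}=-\tilde\Lambda_1\alpha_1\neq0$ gives $\alpha_1\propto l$. Consequently $\alpha_0\w\bar\alpha_1\w\bar m\neq0$, in contradiction with Eq.~(\ref{trans}).

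Hence $\Lambda_0=\Lambda_1=0$. By the conjugate argument, $\tilde\Lambda_0=\tilde\Lambda_1=0$. We conclude that, \emph{at every transverse value of $w$, the characteristic covectors lie in a union of at most fourteen planes}.

\subsection{Counting the Free Derivatives}

Replace $\xi$ by the gradient in Eqs.~(\ref{s1})--(\ref{s3}), keeping the coefficients constant. Let $G_p$ be the space of solutions that are homogeneous polynomials of degree $p$ on $\mathbb C^4$. A generic plane of covectors meets the fourteen planes only at zero. We can therefore choose linear coordinates $x^1,\dots,x^4$ such that no covector in ${\rm span}(dx^1,dx^2)$ is characteristic. Let $H_p\subset G_p$ consist of the solutions that depend only on $x^1$ and $x^2$.

The map $\partial_1:H_{p+1}\to H_p$ is injective, since a nonzero element of its kernel would make $dx^2$ characteristic. If it were also surjective, with $H_p\neq0$, the map $\partial_1^{-1}\partial_2$ would have an eigenvector in $H_{p+1}$, with some eigenvalue $c$. This eigenvector would be a constant vector times $(x^1+cx^2)^{p+1}$, and $dx^1+c\,dx^2$ would be characteristic. The dimension of $H_p$ thus decreases strictly until it reaches zero. As $\dim H_0\leq24$, the sum of all these dimensions is at most $24+23+\dots+1=300$.

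Now consider $\partial_3$ acting on the solutions independent of $x^4$. It lowers the degree by one, and its kernel in degree $p$ is $H_p$. These solutions therefore have dimension at most $300$ in each degree. The same argument with $\partial_4$ gives
\be
\dim G_p\leq300\,(p+1),
\label{bound}
\ee
uniformly for all transverse $w$.

We return to the nonlinear equations. Let $w_p$ be the symmetrized derivative $D_{(a_1}\cdots D_{a_p)}w$ at a point, with $w_0=w$. The commutator $[D_a,D_b]$ is a combination of the $D_c$ with coefficients linear in $w$. Any derivative of order $p$ thus differs from $w_p$ by a universal polynomial in $w_0,\dots,w_{p-1}$.

Differentiate the first of Eqs.~(\ref{system}) $p-1$ times, and the algebraic equations $p$ times. This gives polynomial equations that are affine in $w_p$, and whose homogeneous part is the system defining $G_p$. Once the lower derivatives are fixed, the allowed $w_p$ therefore form either the empty set or an affine space of real dimension at most $\dim G_p$. For transverse $w_0$, the sequences $(w_0,\dots,w_{k+1})$ lie accordingly in a semialgebraic set of dimension at most
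\be
\sum_{p=0}^{k+1}300\,(p+1)=150\,(k+2)(k+3).
\label{few}
\ee

This must be compared with the freedom of a vacuum metric. Let $V_k$ be the real vector space of the totally symmetrized spinor derivatives of $\Psi_{ABCD}$ of orders $0,\dots,k$ at a point. These derivatives are subject to no relation,\cite{penrose,pr} and, by the formal integrability and analytic solvability of Einstein's equation,\cite{gasqui} every element of $V_k$ is attained by a local analytic vacuum metric. The derivative of order $p$ has $(p+1)(p+5)$ complex components, so
\be
\dim V_k=\tfrac13\,(k+1)(k+2)(2k+15).
\label{many}
\ee

For $k=220$, the number (\ref{many}) exceeds the number (\ref{few}), because $221\times455>450\times223$. The element of $V_k$ determined by a tetrad is a polynomial function of $(w_0,\dots,w_{k+1})$. Polynomial maps do not increase the dimension of a semialgebraic set, and neither does Zariski closure.\cite{bcr} There is consequently a nonzero real polynomial ${\cal I}_0$ on $V_{220}$ that vanishes at every transverse point of every dual symmetric tetrad.

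Away from the closure of its transverse points, such a tetrad is triangular by Result 1. There the metric is algebraically special by Result 2, and the discriminant $\Delta=I^3-27J^2$ of the Weyl spinor vanishes. By continuity, ${\cal I}={\cal I}_0\,|\Delta|^2$ vanishes everywhere. Constant Lorentz transformations preserve duality symmetry, so it vanishes in every dyad. This establishes our last result.

\medskip\noindent
\textbf{Result 3.} \emph{There is a nonzero polynomial ${\cal I}$ in the Weyl spinor and its covariant derivatives up to order $220$ that vanishes identically for every vacuum metric admitting a real dual symmetric tetrad. Hence, for curvature data in an open dense subset of $V_{220}$, whose complement has measure zero, no neighborhood of the point carries such a tetrad.}
\medskip

These data are attained by analytic vacuum metrics. For such a metric on a connected domain, ${\cal I}$ is analytic and not identically zero. No open subset of the domain, however small, then carries a dual symmetric tetrad.

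\section{Final Remarks}

Duality symmetry, in the sense of Ref.~\onlinecite{abp}, requires neither complex fields nor a truncation of torsion. In fact, it is the tensor part of torsion, discarded in that work, which allows a vacuum field to be curved. When it is kept, real dual symmetric fields exist, and those of triangular type are exactly the three families of Result 2. For diverging rays, Eq.~(\ref{news}) displays the obstruction as a square, in which $N-F$ plays the role of a news function.

Result 3, on the other hand, turns the expectation that gravitation is not dual symmetric in general into a theorem, one that takes the whole local Lorentz freedom into account. It also shows that canonical frames do not exist for a generic vacuum metric in metric teleparallel gravity. The gravitational current can be removed at any one point, but generically not on any open set. This conclusion does not apply to general parallel relativity,\cite{gpc,koivisto} in which the frame has sixteen free functions and nonmetricity is allowed.

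Two limitations should be kept in mind. First, the polynomial ${\cal I}$ has been shown to exist but has not been computed, and the order $220$ is only a crude upper bound. Second, transverse tetrads have been bounded in number but not classified. In particular, we do not know whether any of them belongs to a curved metric outside the families of Result 2. If none does, those families are the complete list of dual symmetric vacuum spacetimes.

\end{document}
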